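\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Phi}{\varPhi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Continuity and weak Harnack inequalities for non-uniformly elliptic quasilinear equations under the minimal integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider monotone equations $\dv A(x,\nabla u)=0$ with generalized Orlicz growth whose ellipticity degenerates like a weight $a$. Of the weight we assume only
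\[
a\in L^{1},\qquad a^{-\frac1{p-1}}\in L^{1}.
\]
For $n\ge3$ a bounded solution may then be discontinuous everywhere. We prove that there is nevertheless one compact set $F$ of almost full measure on which all solutions with a given bound are uniformly H\"older continuous in the logarithmic case, and equicontinuous in the non-logarithmic case. For equations of $p$-Laplace type, De Giorgi's oscillation estimate and the weak Harnack inequality hold on $F$ at all scales. The constants depend on the weight only through the two $L^1$ norms, and neither integrability exponent can be lowered. A Liouville theorem for nonlinear random equations under the minimal moment conditions follows.
\end{abstract}

\section{Introduction and main results}

The question studied here is best seen on the energy integrals $\int a(x)\varphi_i(x,|\nabla u|)\,dx$, where
\begin{gather*}
\varphi_1(x,v)=v^p,\qquad \varphi_2(x,v)=v^p+b(x)v^q,\quad 0\le b\in C^{0,q-p},\\
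\varphi_3(x,v)=v^{p(x)},\quad p\le p(x)\le q,\quad \osc_{B_r}p(\cdot)\le L\,\frac{\log\log\log\frac1r}{\log\frac1r},
\end{gather*}
and the weight satisfies $a\in L^s$, $1/a\in L^t$. Savchenko, Skrypnik and Yevgenieva \cite{SSY} proved continuity at a point and Harnack inequalities for such problems, with constants governed by the averages of $a^s$ and $a^{-t}$ around that point. Their results hold in Trudinger's range
\begin{equation}\label{eq1.1}
\frac1s+\frac1t<\frac pn .
\end{equation}
On the other hand, the energy space and the Dirichlet problem are well defined as soon as
\begin{equation}\label{eq1.2}
s=1,\qquad t=\frac1{p-1}.
\end{equation}
Between \eqref{eq1.1} and \eqref{eq1.2} the classical statements become false: a bounded solution can be discontinuous at every point. We show that the estimates of De Giorgi and Moser survive down to \eqref{eq1.2}, in every dimension, once a set of small measure is removed. This set does not depend on the solution.

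Let $n\ge2$, $1<p\le q<\infty$ and $p'=\frac p{p-1}$. By $K_\rho$ we denote the open cube of edge $\rho$ centered at the origin. We consider the equation
\begin{equation}\label{eq1.3}
\dv A(x,\nabla u)=0,\qquad x\in K_5 .
\end{equation}
Its growth is described by a function $\Phi(x,\xi)$ and a reference function $\varphi(x,v)$, subject to the following conditions.
\begin{itemize}
\item[$(\Phi)$] $\Phi(x,\xi)=\phi(x,|S(x)\xi|)$, where $S(x)$ is a measurable invertible matrix. The function $\phi(x,v)$ is measurable in $x$, is positive for $v>0$, vanishes for $v=0$, and
\[
k^p\phi(x,v)\le\phi(x,kv)\le k^q\phi(x,v),\qquad k\ge1 .
\]
\item[$(\Phi_m)$] There are a function $\varphi$ with the same properties as $\phi$ and a function $m\ge1$ such that
\[
m(x)^{1-p}\varphi(x,|\xi|)\le\Phi(x,\xi)\le m(x)\varphi(x,|\xi|),\qquad \int_{K_5}m\,dx\le\Lambda_0 .
\]
\item[$(\Phi_L)$] There are $c_1\ge1$ and $0\le L<\frac{p-1}{p(n+1)}$ such that
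\[
\varphi(x,v)\le c_1[\log\log 16v]^L\varphi(y,v),\qquad 1\le v\le|x-y|^{-1}.
\]
\item[$(A)$] $A(x,\xi)$ is measurable in $x$, continuous and odd in $\xi$, and
\begin{gather*}
A(x,\xi)\cdot\xi\ge\Phi(x,\xi),\qquad |A(x,\xi)\cdot\xi'|\le c_0\big(\Phi(x,\xi)+\Phi(x,\xi')\big),\\
\big(A(x,\xi)-A(x,\xi')\big)\cdot(\xi-\xi')\ge0 .
\end{gather*}
\end{itemize}
Some of the results require in addition
\begin{itemize}
\item[$(A_{\rm h})$] $q=p$, $\phi=\varphi=v^p$, and $A(x,k\xi)=k^{p-1}A(x,\xi)$ for $k>0$.
\end{itemize}
For $\Phi=a(x)\varphi_i(x,|\xi|)$ one can take $m=1+a+a^{-1/(p-1)}$, so that $(\Phi_m)$ is exactly \eqref{eq1.2}. The operator $A=\Phi\,\xi/|\xi|^2$ of \cite{SSY} then satisfies $(A)$. In the case $(A_{\rm h})$, condition $(\Phi_m)$ says that $|S|^p$ and $|S^{-1}|^{p'}$ are integrable. The equation need not be variational.

For a cube or ball $\Omega$ let $W^{1,\Phi}(\Omega)$ consist of those $u\in W^{1,1}(\Omega)$ for which $\Phi(x,\nabla u)\in L^1(\Omega)$. Lipschitz functions need not be dense in this space. We let $V(\Omega)$ be either $W^{1,\Phi}(\Omega)$ or the closure in it of the Lipschitz functions; the choice is fixed throughout. A function $u\in V(\Omega)$ is a sub-solution if $\int A(x,\nabla u)\cdot\nabla\eta\,dx\le0$ for all bounded, compactly supported $0\le\eta\in V(\Omega)$. It is a super-solution if $-u$ is a sub-solution, and a solution if it is both. The numbers $n,p,q,c_0,c_1,L,\Lambda_0$ are called the data. At a Lebesgue point $x_0$ of $u$ we write $u(x_0)$ for the limit of the averages.

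We begin with continuity.

\begin{theorem}\label{th1.1}
Assume $(\Phi)$, $(\Phi_m)$, $(\Phi_L)$, $(A)$, and let $M\ge1$, $\eps\in(0,1)$. There are a compact set $F\subset K_1$ with $|K_1\setminus F|\le\eps$ and numbers $C,\alpha>0$, the latter depending only on the data, $M$ and $\eps$, with the following property. If $u$ is any solution in $K_5$ with $|u|\le M$, then every $x_0\in F$ is a Lebesgue point of $u$ and
\begin{equation}\label{eq1.4}
\fint_{B_r(x_0)}|u-u(x_0)|\,dx\le C\mu(r),\quad 0<r\le1,\qquad
\mu(r):=\begin{cases}r^\alpha,&L=0,\\ e^{-\sqrt{\log(1/r)}},&L>0.\end{cases}
\end{equation}
In particular, $|u(x)-u(y)|\le C\mu(|x-y|)$ for $x,y\in F$, $|x-y|\le\frac12$.
\end{theorem}

A single Sobolev function is always H\"older continuous off a small set. The point of the theorem is that one set serves for all solutions. For equations of $p$-Laplace type, one set also serves for all balls and for solutions of any size.

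\begin{theorem}\label{th1.2}
Assume $(\Phi)$, $(\Phi_m)$, $(A)$, $(A_{\rm h})$, and let $\eps\in(0,1)$. There are a compact set $F\subset K_1$ with $|K_1\setminus F|\le\eps$ and numbers $C,\alpha,\theta>0$, the latter depending only on $n,p,c_0,\Lambda_0,\eps$, such that the following holds for every $x_0\in F$ and every $0<\rho\le\frac18$.

If $u$ is a bounded solution in $B_\rho(x_0)$, then $x_0$ is a Lebesgue point of $u$ and
\begin{equation}\label{eq1.5}
\fint_{B_r(x_0)}|u-u(x_0)|\,dx\le C\Big(\frac r\rho\Big)^{\alpha}\osc_{B_\rho(x_0)}u,\qquad 0<r\le\rho .
\end{equation}
The oscillation of $u$ over $F\cap B_r(x_0)$ obeys the same bound.

If $u\ge0$ is a super-solution in $B_{8\rho}(x_0)$, then
\begin{equation}\label{eq1.6}
\Big(\rho^{-n}\int_{F\cap B_\rho(x_0)}u^\theta\,dx\Big)^{\frac1\theta}+\exp\fint_{B_\rho(x_0)}\log u\,dx\le C\essinf_{F\cap B_\rho(x_0)}u .
\end{equation}
\end{theorem}

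We give one consequence at small scales and one at large scales.

\begin{corollary}\label{cor1.1}
Let $(A)$, $(A_{\rm h})$ hold in an open set $\Omega$ with $\Phi=a(x)|\xi|^p$, where $a$ and $a^{-1/(p-1)}$ are locally integrable. For almost every $x_0\in\Omega$ there is $R(x_0)>0$ such that for all $\rho\le R(x_0)$ every bounded solution in $B_\rho(x_0)$ satisfies \eqref{eq1.5}, and every super-solution $u\ge0$ in $B_{8\rho}(x_0)$ satisfies
\[
\exp\fint_{B_\rho(x_0)}\log u\,dx\le C\operatorname*{ap\,lim\,inf}_{x\to x_0}u(x).
\]
Here $C$ and $\alpha$ depend only on $n,p,c_0$.
\end{corollary}

\begin{corollary}\label{cor1.2}
Let $(S,A)$ be a jointly measurable stationary random field on $\mathbb R^n$ satisfying $(\Phi)$, $(A)$, $(A_{\rm h})$ and $\mathbb E\big(|S(0)|^p+|S(0)^{-1}|^{p'}\big)<\infty$. Let $V$ be the closure of the Lipschitz functions. Almost surely there are $C,\alpha>0$ such that \eqref{eq1.5} holds at $x_0=0$ for all $0<r\le\rho<\infty$ and all bounded solutions in $B_\rho(0)$.

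In particular, almost surely every bounded entire solution is constant. Moreover, if uniformly bounded solutions $u_\delta$ of $\dv A(x/\delta,\nabla u_\delta)=0$ in $B_1(0)$ converge in $L^1$ to a continuous function $u$ as $\delta\to0$, then $u_\delta(0)\to u(0)$.
\end{corollary}

The next result shows that the exceptional set is necessary and that \eqref{eq1.2} is optimal.

\begin{theorem}\label{th1.3}
Consider the equation $\dv(a(x)|\nabla u|^{p-2}\nabla u)=0$ in $K_5$, and let $s,t\in(0,\infty)$.
\begin{itemize}
\item[(i)] Let $n\ge3$, $s\ge1$, $t\ge\frac1{p-1}$ and $\frac1s+\frac1t>\frac p{n-1}$. There are a weight with $a\in L^s$, $1/a\in L^t$ and a solution with $|u|\le1$ whose essential oscillation is at least $1$ on every non-empty open subset of $K_5$.
\item[(ii)] Let $s<1$ or $t<\frac1{p-1}$. Then the conclusion of Theorem \ref{th1.1} with $M=1$, $\eps=\frac14$ fails for every modulus of continuity that depends on $a$ only through a bound for $\int_{K_5}(a^s+a^{-t})\,dx$. This is so even for weights with $a,1/a\in L^\infty$.
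\end{itemize}
\end{theorem}

\begin{remark}
The proofs use the monotonicity of $A$, so they do not cover the De Giorgi classes of \cite{SSY}. Condition $(\Phi_L)$ corresponds to the model case $\lambda\equiv1$, $\Lambda_1(r)=[\log\log\frac1r]^L$ of that paper. We do not know whether Theorem \ref{th1.2} has an analogue without $(A_{\rm h})$.
\end{remark}

Let us recall the earlier work. Harnack's inequality for linear equations under \eqref{eq1.1} is due to Trudinger \cite{Tru}. Bella and Sch\"affner replaced $n$ by $n-1$ in \eqref{eq1.1}, obtaining Harnack's inequality for $p=2$ in \cite{BS1} and local boundedness for general $p$ in \cite{BS2}. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT}, continuing \cite{AADKM}, recovered the linear result from a coarse ellipticity condition and proved that its range is sharp, including the boundary. Earlier counterexamples are in \cite{FSS,BS2}. Theorem \ref{th1.3}(i) is a dense arrangement of the insulated conducting cylinders used in \cite{AAKT}. Guerra \cite{Gue} recently disproved a conjecture of De Giorgi on continuity for non-uniformly elliptic equations. H\"older continuity does hold when a Muckenhoupt condition is imposed on every ball \cite{FKS,ADKO}, whereas $(\Phi_m)$ is such a condition on a single cube.

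The nonlinear results closest to ours are those of \cite{SSY} and of Cruz-Uribe, Moen and Naibo \cite{CMN}. Both obtain continuity at points where averages of the coefficients are controlled, under hypotheses that provide a Sobolev inequality. Under \eqref{eq1.2} itself, the methods known to us are linear: the weighted Sobolev inequality and time change of Ba and Mathieu \cite{BM} for periodic diffusions, and the entropy method \cite{BDKY}. The limitations of elliptic regularity in this range are discussed in \cite{BCKW}.

The difficulty is that under \eqref{eq1.2} information in measure does not imply information everywhere, because thin insulated wires can carry the values of $u$ over long distances. Energy estimates show only that these exceptional values occupy a small set, which changes with $u$. Our main tool is an expansion of positivity in which the exceptional values of all sub-solutions are dominated by one function $z$.

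\begin{theorem}\label{th1.4}
Let $\Lambda\ge1$, $\tau\in(0,1)$ and $\beta:=(n+1)p'$. There is a number $H$ with $2\le H\le\exp(\gamma(\Lambda/\tau)^\beta)$ and the following property. Assume $(\Phi)$, $(A)$ and
\begin{equation}\label{eq1.7}
m^{1-p}N(|\xi|)\le\Phi(x,\xi)\le mN(|\xi|)\quad\text{for }1\le|\xi|\le H,\qquad \int_{K_5}m\,dx\le\Lambda,
\end{equation}
where $m(x)\ge1$ and $N(k)\ge N(1)=1$. Let $U\in V(K_5)$ satisfy $\int_{K_5}\Phi(x,\nabla U)\,dx\le1$. Then there is $z\in V(K_5)$ with
\begin{equation}\label{eq1.8}
0\le z\le1,\qquad\int_{K_3}z\,dx\le\tau,\qquad\int_{K_5}\Phi(x,\nabla z)\,dx\le\gamma\Lambda,
\end{equation}
such that every sub-solution $u$ in $K_5$ with
\begin{equation}\label{eq1.9}
u\le U,\qquad|K_4\cap\{U-u\ge H\}|\ge\tfrac14|K_4|
\end{equation}
satisfies $U-u\ge\frac34-z$ a.e. in $K_5$. Here $\gamma$ depends only on $n,p,q,c_0$, and $H$ only on these numbers, $\Lambda$ and $\tau$.
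\end{theorem}

As in \cite{SSY}, where the idea is traced to Maz'ya and Landis, we compare $u$ with an auxiliary solution. Ours solves a double obstacle problem in which $m$ is a source term. Young's inequality, used in the manner of Modica and Mortola \cite{MM}, then gives an unweighted $W^{1,1}$ estimate, and no weighted Sobolev inequality is needed. Since $U$ may be non-constant, $z$ can be added to $U$ and the theorem applied again on smaller cubes. This yields Theorem \ref{th1.1}.

For Theorem \ref{th1.2} the exceptional sets have to be summable over all scales. To this end we build cut-off functions that isolate the wires at each scale and have finite total energy. They satisfy an inequality in the spirit of the cut-off Sobolev inequality of Barlow and Bass \cite{BB}.

Section \ref{S2} contains the proof of Theorem \ref{th1.4}. Theorem \ref{th1.1} is proved in Section \ref{S3}, Theorem \ref{th1.2} and its corollaries in Section \ref{S4}, and Theorem \ref{th1.3} in Section \ref{S5}.

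\section{Auxiliary material and integral estimates}\label{S2}

In this section the assumptions of Theorem \ref{th1.4} are in force, with $H=2^J$ for an integer $J\ge1$ chosen at the end. Constants $\gamma$ depend only on $n,p,q,c_0$. We suppress the argument $x$, and integrals without a domain are taken over $K_5$.

\subsection{Auxiliary Lemmas}

By $(\Phi)$ we have $\Phi(\xi+\xi')\le2^q(\Phi(\xi)+\Phi(\xi'))$. Applying $(A)$ to $\xi'/\delta$ and to $\delta\xi'$, where $0<\delta\le1$, we get
\begin{equation}\label{eq2.1}
|A(\xi)\cdot\xi'|\le c_0\min\big\{\delta\Phi(\xi)+\delta^{1-q}\Phi(\xi'),\ \delta^{-1}\Phi(\xi)+\delta^{p-1}\Phi(\xi')\big\}.
\end{equation}
Hence, with $D(\xi,\xi'):=(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge0$,
\begin{equation}\label{eq2.2}
A(\xi)\cdot(\xi-\xi')\ge\tfrac12\Phi(\xi)-\gamma_0\Phi(\xi'),\qquad \Phi(\xi)\le\gamma\big(D(\xi,\xi')+\Phi(\xi')\big).
\end{equation}
If $1\le k\le H$ and $|\xi|\ge k$, then $\Phi(\xi)\ge(|\xi|/k)^pm^{1-p}N(k)$. Therefore, for all $\xi$,
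\begin{equation}\label{eq2.3}
\frac{|\xi|}k\le\max\Big\{1,\Big(\frac{\Phi(\xi)}{N(k)}\Big)^{\frac1p}m^{\frac1{p'}}\Big\},\qquad|\xi|\le m+\Phi(\xi).
\end{equation}

The space $L^\phi$ is reflexive \cite[Section 3.6]{HH}. By \eqref{eq2.3} and Poincar\'e's inequality, the map $u\mapsto(\int u,S\nabla u)$ identifies $V=V(K_5)$ with a closed subspace of $\mathbb R\times(L^\phi)^n$. Thus $V$ is reflexive and compactly embedded in $L^1$. It contains the Lipschitz functions and is stable under maxima, Lipschitz compositions and products of bounded functions. For the closure of the Lipschitz functions this follows by approximation and weak compactness.

We use two classical facts. The first is De Giorgi's inequality \cite[Chapter 2]{LU}. The second is Brezis' existence theorem \cite[Chapter 2, Section 8]{Lio}.

\begin{lemma}\label{lem2.1}
If $y\in W^{1,1}(K_4)$ and $k<l$, then
\[
(l-k)\,|\{y\le k\}|\,|\{y\ge l\}|\le\gamma\int_{\{k<y<l\}}|\nabla y|\,dx .
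\]
\end{lemma}

\begin{lemma}\label{lem2.2}
Let $T:V\to V^*$ be bounded and pseudomonotone, that is, $z_i\rightharpoonup z$ and $\limsup\langle Tz_i,z_i-z\rangle\le0$ imply $\liminf\langle Tz_i,z_i-y\rangle\ge\langle Tz,z-y\rangle$ for all $y$. Let $j:V\to(-\infty,\infty]$ be convex and lower semicontinuous. Suppose that for some $\chi$ with $j(\chi)<\infty$ we have $(\langle Tz,z-\chi\rangle+j(z))/\|z\|\to\infty$ as $\|z\|\to\infty$. Then there is $z$ with $j(z)<\infty$ and $\langle Tz,y-z\rangle+j(y)-j(z)\ge0$ for all $y\in V$.
\end{lemma}

\subsection{Local energy estimates}

\begin{lemma}\label{lem2.3}
Every sub-solution satisfying \eqref{eq1.9} obeys $|K_4\cap\{U-u\le1\}|\le\gamma\Lambda J^{-1/p'}$.
\end{lemma}

\begin{proof}
Put $y=U-u\ge0$. The sets $K_4\cap\{2^{i-1}<y<2^i\}$, $1\le i\le J$, are disjoint. So one of them, say $\Delta=K_4\cap\{k/2<y<k\}$, satisfies $|\Delta|\le\int_\Delta m\le\Lambda/J$. Let $\zeta\in C_0^\infty(K_5)$ be a standard cut-off function equal to $1$ on $K_4$, and test the equation with $(k-y)_+\zeta^q$. We use \eqref{eq2.2}, and \eqref{eq2.1} with $\delta$ a small multiple of $\zeta$. This gives
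\[
\int_{K_4\cap\{y<k\}}\Phi(\nabla y)\le\gamma\int\big(\Phi(\nabla U)+\Phi(k\nabla\zeta)\big)\le\gamma\Lambda N(k).
\]
By Lemma \ref{lem2.1}, \eqref{eq2.3} and H\"older's inequality,
\[
|K_4\cap\{y\le1\}|\le\frac\gamma k\int_\Delta|\nabla y|\le\gamma|\Delta|+\gamma\Lambda^{\frac1p}\Big(\int_\Delta m\Big)^{\frac1{p'}}\le\gamma\Lambda J^{-\frac1{p'}}.\qedhere
\]
\end{proof}

\subsection{The auxiliary solution}

Fix a Lipschitz function $0\le\chi\le1$ which vanishes on $K_3$ and equals $1$ outside $K_{7/2}$. Set
\[
\mathcal K:=\{y\in V:\chi\le y\le1\},\qquad g:=3m+3\gamma_0\Phi(\nabla U).
\]

\begin{lemma}\label{lem2.4}
For every $\lambda\ge1$ there is $z\in\mathcal K$ such that, with $w:=U+z$,
\begin{equation}\label{eq2.4}
\int e^zA(\nabla w)\cdot\nabla(y-z)\ge\int(g-\lambda)(y-z)\qquad\text{for all }y\in\mathcal K .
\end{equation}
It satisfies $\int\Phi(\nabla z)+\lambda\int(z-\chi)\le\gamma\Lambda$.
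\end{lemma}

\begin{proof}
Let $j(y)=\int(\lambda-g)y$ on $\mathcal K$ and $j=\infty$ elsewhere. This functional is convex and bounded below, and it is lower semicontinuous by dominated convergence. Define
\[
\langle T(y,z),\eta\rangle=\int\exp(\min\{1,y_+\})\,A(\nabla U+\nabla z)\cdot\nabla\eta,\qquad Tz=T(z,z).
\]
By $(A)$ the operator $T$ is bounded, and $T(y,\cdot)$ is monotone and hemicontinuous. By \eqref{eq2.2},
\begin{equation}\label{eq2.5}
\langle Tz,z-\chi\rangle\ge\gamma^{-1}\int\Phi(\nabla z)-\gamma\Lambda ,
\end{equation}
which gives the coercivity required in Lemma \ref{lem2.2}.

Let $z_i\rightharpoonup z$ and $\limsup\langle Tz_i,z_i-z\rangle\le0$. Then $z_i\to z$ in measure. The second bound in \eqref{eq2.1} and dominated convergence show that $T(z_i,y)\to T(z,y)$ in $V^*$ for each $y$. For $y_t=z+t(y-z)$, $0<t<1$, monotonicity gives
\[
\langle Tz_i,z_i-y_t\rangle\ge\langle T(z_i,y_t),z_i-y_t\rangle .
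\]
Since $z_i-y_t=(1-t)(z_i-z)+t(z_i-y)$, it follows that $\liminf\langle Tz_i,z_i-y\rangle\ge\langle T(z,y_t),z-y\rangle$. Letting $t\to0$ we see that $T$ is pseudomonotone.

Lemma \ref{lem2.2} now yields \eqref{eq2.4}. The estimate follows from \eqref{eq2.4} with $y=\chi$, from \eqref{eq2.5} and from $\int g\le\gamma\Lambda$.
\end{proof}

\subsection{De Giorgi Type Lemma}

\begin{lemma}\label{lem2.5}
Let $z$ be as in Lemma \ref{lem2.4}. There is $\nu=\nu(n,p,q,c_0)>0$ such that every sub-solution $u\le U$ with $|K_4\cap\{U-u\le1\}|\le\nu\lambda^{-n}$ satisfies $U-u\ge\frac34-z$ a.e. in $K_5$.
\end{lemma}

\begin{proof}
For $0\le k\le\frac14$ let $v_k=(u+1-w-k)_+$ and $y(k)=|\{v_k>0\}|$. Since $u\le U$, we have $0\le v_k\le1-z$. Hence $v_k$ vanishes outside $K_{7/2}$, $y(0)\le\nu\lambda^{-n}$, and $z+e^{-z}v_k\in\mathcal K$. Insert the last function in \eqref{eq2.4}. Using $\nabla z=\nabla w-\nabla U$, \eqref{eq2.2} and $\frac13\le e^{-z}\le1$, we find
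\[
\int A(\nabla w)\cdot\nabla v_k\ge\int v_k\big(A(\nabla w)\cdot\nabla z+e^{-z}(g-\lambda)\big)\ge\int v_k\big(\tfrac12\Phi(\nabla w)+m-\lambda\big).
\]
On the other hand $\int A(\nabla u)\cdot\nabla v_k\le0$. Subtracting, we obtain
\begin{equation}\label{eq2.6}
\int_{\{v_k>0\}}D(\nabla u,\nabla w)+\int v_k\big(\tfrac12\Phi(\nabla w)+m\big)\le\lambda y(k).
\end{equation}
By \eqref{eq2.3} and \eqref{eq2.2},
\[
|\nabla u-\nabla w|\le\gamma\big(D(\nabla u,\nabla w)+\Phi(\nabla w)+m\big).
\]
Let $d>0$, $k+2d\le\frac14$. All integrands in \eqref{eq2.6} are non-negative, and $v_k>d$ where $v_{k+d}>0$. Therefore $\int|\nabla v_{k+d}|\le\gamma\lambda d^{-1}y(k)$, and the Sobolev inequality in $W_0^{1,1}$ gives
\[
y(k+2d)\le\big(\gamma\lambda d^{-2}y(k)\big)^{\frac n{n-1}} .
\]
Thus the numbers $y_i=y(\frac14(1-2^{-i}))$ satisfy $y_{i+1}\le(\gamma\lambda4^iy_i)^{n/(n-1)}$. If $\nu$ is small, induction gives $y_i\le4^{-ni}\nu\lambda^{-n}$. So $y(\frac14)=0$, which is the assertion.
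\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.4}]
Take $\lambda=\gamma\Lambda/\tau$ in Lemma \ref{lem2.4}, so that \eqref{eq1.8} holds. Let $J$ be the least positive integer for which the bound of Lemma \ref{lem2.3} does not exceed $\nu\lambda^{-n}$. Then $J\le\gamma(\Lambda/\tau)^\beta$, and Lemma \ref{lem2.5} applies to every sub-solution satisfying \eqref{eq1.9}.
\end{proof}

\section{Continuity, Proof of Theorem \ref{th1.1}}\label{S3}

\subsection{Reduction of the oscillation}

\begin{lemma}\label{lem3.1}
Let $U,z,H$ be as in Theorem \ref{th1.4}, and suppose that $|K_4\cap\{U\ge H\}|\ge\frac12|K_4|$. If $u$ is a solution in $K_5$ and $|u-c|\le U$ for a constant $c$, then for some constant $c'$
\[
|u-c'|\le U-\tfrac14+\big(z-\tfrac14\big)_+\qquad\text{a.e. in }K_5 .
\]
\end{lemma}

\begin{proof}
Replacing $u,c$ by $-u,-c$ if necessary, we may assume that $u\le c$ on half of $K_4\cap\{U\ge H\}$. Then $u-c$ satisfies \eqref{eq1.9}, and so $-U\le u-c\le U-\frac34+z$. Take $c'=c-\frac14$.
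\end{proof}

From now on $\gamma$ may depend on the data, $M$ and $\eps$. We may assume that $\eps$ is small. It suffices to find a measurable set $F$ with $|K_1\setminus F|\le10\eps$, since we can then rename $\eps$ and pass to a compact subset.

All cubes $Q$ below are dyadic subcubes of $K_1$, and we discard their boundaries. By $kQ$ we denote the concentric dilate of $Q$; note that $5Q\subset K_5$. By the weak type inequality for the maximal function, there is a set $E\subset K_1$ with $|K_1\setminus E|\le\eps$ such that, with $\Lambda_1=\gamma(n)\Lambda_0/\eps$,
\begin{equation}\label{eq3.1}
\int_{5Q}m\le\Lambda_1|Q|\ \text{ if }Q\cap E\ne\emptyset,\qquad\fint_{B_r(x)}m\le\Lambda_1\ \text{ if }x\in E,\ r\le1 .
\end{equation}
For a cube $Q$ with center $x_Q$ and edge $r$ put $\varphi_Q(v)=\inf_{x\in5Q}\varphi(x,v)$. By \emph{rescaling $Q$ at height $h$} we mean the substitution $x=x_Q+r\tilde x$, $u=h\tilde u$, together with
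\[
\tilde\Phi(\tilde x,\xi)=\frac{\Phi(x,h\xi/r)}{\varphi_Q(h/r)},\qquad\tilde A(\tilde x,\xi)=\frac hr\,\frac{A(x,h\xi/r)}{\varphi_Q(h/r)} .
\]
It maps $5Q$ to $K_5$ and preserves $(\Phi)$ and $(A)$.

\subsection{Proof of Theorem \ref{th1.1}}

Let $\mathcal S$ be the set of solutions in $K_5$ with $|u|\le M$. Fix $\rho\in(0,1]$. Let $Q$ meet $E$ and have edge $r\in[\rho,\frac1{5\sqrt n}]$, and let $1\le v\le M/r$. Apply $(\Phi_L)$ at the point $\min\{v,(5\sqrt n\,r)^{-1}\}$ and use the growth of $\varphi$. This gives
\[
\varphi(x,v)\le\gamma\Big[\log\log\frac{16}\rho\Big]^L\varphi_Q(v),\qquad x\in5Q .
\]
Hence, for any $H$, rescaling $Q$ at a height $h\in[r,M/H]$ leads to \eqref{eq1.7}, with a multiple of $m$ in place of $m$ and with
\[
N(k)=\frac{\varphi_Q(kh/r)}{\varphi_Q(h/r)},\qquad\Lambda=\gamma\Big[\log\log\frac{16}\rho\Big]^L .
\]
Let $H$ be given by Theorem \ref{th1.4} for this $\Lambda$ and $\tau=\frac1{16}$. In the rescaled variables, \eqref{eq2.3} and Poincar\'e's inequality show that
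\begin{equation}\label{eq3.2}
\int\tilde\Phi(\nabla\tilde U)\le1\quad\text{implies}\quad\int\Big|\tilde U-\fint_{K_1}\tilde U\Big|\le\gamma_1\Lambda .
\end{equation}
Put $H_1=H+\gamma_1\Lambda$.

We call $U\in V(5Q)$ an \emph{envelope} if for every $u\in\mathcal S$ there is a constant $c$ with $|u-c|\le U$ a.e. in $5Q$. Envelopes are non-negative. We call an envelope \emph{admissible} for $Q$ if $\omega:=\fint_QU$ and $h:=\omega/H_1$ satisfy
\[
r\le h,\qquad\omega\le M,\qquad\int_{5Q}\Phi(\nabla U)\le|Q|\,\varphi_Q(h/r).
\]
The constant $M$ is admissible whenever $r\le1/H_1$.

Let $U$ be admissible for $Q$, and rescale at height $h$. By \eqref{eq3.2} we have $|\{\tilde U<H\}|\le1$, so Lemma \ref{lem3.1} applies. The function $z$ does not depend on $u$. Therefore, in the original variables,
\[
U':=U-\frac h4+h\Big(z-\frac14\Big)_+
\]
is again an envelope. By \eqref{eq1.8},
\[
\fint_QU'\le\omega-\frac{3h}{16},\qquad\int_{5Q}\Phi(\nabla U')\le\gamma\Lambda|Q|\,\varphi_Q(h/r).
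\]
Split $Q$ into $\ell^n$ children $Q'$ of edge $r'=r/\ell$, and set
\[
\kappa_{Q'}=1+\frac1{|Q'|\,\varphi_Q(h/r)}\int_{5Q'}\Phi(\nabla U').
\]
The cubes $5Q'$ have bounded overlap, so the arithmetic mean of the numbers $\kappa_{Q'}$ is at most $\gamma_2\Lambda$, with $\gamma_2$ independent of $\ell$.

On $5Q'$ consider the envelope $U'+\kappa_{Q'}\omega/\ell$. Let $\omega'$ be its mean over $Q'$, and let $h'=\omega'/H_1$. Since $U'\ge0$, we have $h'/r'\ge\kappa_{Q'}h/r\ge1$, and hence $\varphi_{Q'}(h'/r')\ge\kappa_{Q'}\varphi_Q(h/r)$. So this envelope is admissible for $Q'$ unless $\omega'>M$. In that case we replace it by the constant $M$, which lowers $\omega'$. Let $\ell$ be the least power of $2$ exceeding $16\gamma_2\Lambda H_1+5\sqrt n$. Then
\begin{equation}\label{eq3.3}
\ell^{-n}\sum_{Q'}\omega'\le\omega-\frac{3h}{16}+\frac{\gamma_2\Lambda\omega}\ell\le\vartheta\omega,\qquad\vartheta:=1-\frac1{8H_1}.
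\end{equation}

Assume that $\rho\le1/\ell$, and let $j$ be the largest integer with $\ell^{-j}\ge\rho$. Start with the constant $M$ on the cubes of edge $1/\ell$, and repeat the construction on the cubes that meet $E$. On those of edge $\ell^{-j}$ we obtain admissible envelopes $U_Q$, and their means satisfy $\sum|Q|\omega_Q\le M\vartheta^{j-1}$ by \eqref{eq3.3}. Define
\[
O(x,\rho):=\sup_{u\in\mathcal S}\fint_{B_\rho(x)}\Big|u-\fint_{B_\rho(x)}u\Big| ,
\]
which is continuous in $x$. For $x\in Q$ we have $O(x,\rho)\le2\fint_{B_\rho(x)}U_Q$. By Fubini's theorem and \eqref{eq3.2}, $\int_QO(x,\rho)\,dx\le2\int_{3Q}U_Q\le\gamma|Q|\omega_Q$. Summing over $Q$, we get
\begin{equation}\label{eq3.4}
\int_EO(x,\rho)\,dx\le\gamma\rho^{\alpha(\rho)},\qquad\alpha(\rho):=\frac1{8H_1\log\ell}\ge\exp\Big(-\gamma\Big[\log\log\frac{16}\rho\Big]^{L\beta}\Big).
\end{equation}
For $\rho>1/\ell$ this estimate is trivial.

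If $L=0$, then $\alpha(\rho)$ is a constant, which we call $3\alpha$. If $L>0$, then $L\beta<1$ gives $\alpha(\rho)\ge\gamma^{-1}(\log\frac{16}\rho)^{-1/4}$. In both cases the integral in \eqref{eq3.4} is at most $\gamma\mu(\rho)^3$. Since $\sum_k\mu(2^{-k})\le\gamma$, it follows that
\[
\int_E\sum_{k\ge0}\frac{O(x,2^{-k})}{\mu(2^{-k})^2}\,dx\le\gamma .
\]
Hence there is $F\subset E$ with $|E\setminus F|\le\eps$ on which $O(x,2^{-k})\le\gamma\mu(2^{-k})^2$ for all $k$. For $x_0\in F$ we sum the differences of the averages of $u$ over consecutive balls $B_{2^{-k}}(x_0)$, using $\sum_{k\ge i}\mu(2^{-k})^2\le\gamma\mu(2^{-i})$. This shows that the averages converge and gives \eqref{eq1.4}. The last assertion follows by applying \eqref{eq1.4} to the balls $B_{|x-y|}(x)\subset B_{2|x-y|}(y)$. \qed

\section{Estimates of Auxiliary Solutions, Proof of Theorem \ref{th1.2}}\label{S4}

In this section $(A_{\rm h})$ holds. Rescaling at any height now changes only the variable $x$ in $\Phi$ and $A$. For a cube that meets $E$ it leads to \eqref{eq1.7} with $N(k)=k^p$ and $\Lambda=\Lambda_1$, for every $H$. Until the parameters $\tau$ and $\ell$ are fixed, the constants $\gamma$ do not depend on them or on $H$.

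\subsection{Cut-off functions of finite total energy}

\begin{lemma}\label{lem4.1}
There are a set $G\subset K_5$ with $|K_5\setminus G|\le\eps$ and functions $\eta_i\in V(K_5)$, $f_i\ge0$, $i=0,1,\dots$, such that
\[
0\le\eta_i\le1,\qquad\eta_i\ge\tfrac12\ \text{on }G,\qquad2^{-ip}\Phi(\nabla\eta_i)\le f_i,\qquad\sum_i\int f_i\le\gamma,
\]
and, for all $v\in V(K_5)$ with $0\le v\le1$,
\begin{equation}\label{eq4.1}
\int m\eta_iv^p\le\gamma\int_{\{\eta_i\ge1/2\}}v^p+\gamma\int f_iv^p+\gamma2^{-ip}\int\eta_i^p\Phi(\nabla v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=2\Lambda_0/\eps$ and $G_0=K_5$. Given $G_i$, let $\eta_i$ minimize
\[
\mathcal J_i(\eta)=\int\Big(\frac{2^{-ip}}p\Phi(\nabla\eta)+m\eta+\kappa\mathbf 1_{G_i}(1-\eta)\Big)
\]
among $\eta\in V(K_5)$ with $0\le\eta\le1$. A minimizer exists by the direct method. Put $G_{i+1}=G_i\cap\{\eta_i\ge\frac12\}$. Then
\[
0\le\mathcal J_{i+1}(\eta_{i+1})\le\mathcal J_{i+1}(\eta_i)\le\mathcal J_i(\eta_i)-\frac{2^{-ip}}{2p}\int\Phi(\nabla\eta_i)-\frac\kappa2|G_i\setminus G_{i+1}|,
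\]
and $\mathcal J_0(\eta_0)\le\mathcal J_0(1)\le\Lambda_0$. Summing over $i$, we obtain the first group of assertions with
\[
G=\bigcap_iG_i,\qquad f_i=2^{-ip}\Phi(\nabla\eta_i)+\mathbf 1_{G_i\setminus G_{i+1}} .
\]
Differentiating $\mathcal J_i(\eta_i(1-tv^p))$ at $t=0+$ gives
\[
\int m\eta_iv^p+2^{-ip}\int\Phi(\nabla\eta_i)v^p\le\kappa\int_{G_i}v^p+p\,2^{-ip}\int\big(v|S\nabla\eta_i|\big)^{p-1}\eta_i|S\nabla v| .
\]
Young's inequality now yields \eqref{eq4.1}.
\end{proof}

For a cube $Q$ of edge $2^{-k}$ define
\begin{equation}\label{eq4.2}
\sigma_Q:=2^{-k}+\sum_{l\ge0}\frac{2^{-l}}{|Q|}\int_{5Q}f_{k+l}.\qquad\text{Then}\quad\sum_Q|Q|\,\sigma_Q\le\gamma,
\end{equation}
where the last sum extends over all dyadic subcubes of $K_1$.

\subsection{Upper bound for the function $z$}

Put $b=1+\frac1n$.

\begin{lemma}\label{lem4.2}
There is $\tau_0>0$, depending only on the data and $\eps$, such that the following holds for $\tau\le\tau_0$. Let $Q$ meet $E$ and pass to the rescaled variables. Let $Z:=\int\Phi(\nabla U)\le1$, and let $z$ be the function constructed in the proof of Theorem \ref{th1.4}. Then there is $\psi\in V(K_5)$ with $\psi\ge(z-\frac14)_+$ and
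\begin{equation}\label{eq4.3}
\int_{K_2}\Phi(\nabla\psi)\le\gamma X,\qquad|K_2\cap G\cap\{\psi>0\}|\le\gamma\tau^{1/n^2}X^b,\qquad X:=Z+\sigma_Q^{1/b}.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma_Q\ge1$, take $\psi=(z-\frac14)_+$ and use \eqref{eq1.8}. Otherwise choose $\delta=2^{-l}$ with
\[
\delta\le\sigma_Q^{\frac1{(n+1)(p+1)}}<2\delta .
\]
Let $\eta,f$ denote $\eta_{k+l},f_{k+l}$ written in the variable $\tilde x$, where $2^{-k}$ is the edge of $Q$. Then $\Phi(\nabla\eta)\le\delta^{-p}f$, and \eqref{eq4.1} holds for compactly supported $v$ with $\delta^p$ in place of $2^{-ip}$. Since $\int f\le\sigma_Q/\delta$, we have
\begin{equation}\label{eq4.4}
\delta^{-p}\int f\le\gamma X,\qquad\delta^{n(p+1)}\le X\le2 .
\end{equation}
For $0\le t\le1$ let $k_t=\frac{1+t}8$ and $\Delta_t=K_{3-t}\cap\{z>k_t\}$, and set
\[
\mathcal E(t)=\int_{\Delta_t}\eta^p\Phi(\nabla z),\qquad\mathcal M(t)=\int_{\Delta_t}m\eta,\qquad\mathcal N(t)=|\Delta_t\cap\{\eta\ge\tfrac12\}|,\qquad Y=\mathcal E+\mathcal M+X .
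\]
These functions are non-increasing. By \eqref{eq1.8}, $\mathcal N\le8\tau$ and $Y\le Y_*$, where $Y_*$ does not depend on $\tau$.

Let $\delta\le d\le1-t$. Let $\zeta\in C_0^\infty(K_{3-t})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $K_{3-t-d}$ and $|\nabla\zeta|\le\gamma/d$. We derive three estimates.

First, $\chi=0$ on $K_3$, so $z-(z-k_t)_+(\eta\zeta)^p\in\mathcal K$. Insert this function in \eqref{eq2.4}, drop the term with $\lambda$, and use \eqref{eq2.1} and \eqref{eq2.2}. We get
\[
\int_{\Delta_t}(\eta\zeta)^p\Phi(\nabla w)\le\gamma\int_{\Delta_t}\big(\Phi(\nabla U)+\Phi(\nabla(\eta\zeta))+m\eta\big).
\]
By \eqref{eq4.4} this implies
\begin{equation}\label{eq4.5}
\mathcal E(t+d)\le\gamma X+\gamma d^{-p}\mathcal M(t).
\end{equation}
Second, the function $v=\zeta\min\{1,8(z-k_t)_+/d\}$ equals $1$ on $\Delta_{t+d}$ and vanishes outside $\Delta_t$. So \eqref{eq4.1} gives
\begin{equation}\label{eq4.6}
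\mathcal M(t+d)\le\gamma\mathcal N(t)+\gamma X+\gamma\delta^pd^{-p}Y(t).
\end{equation}
Third, apply the Sobolev inequality in $W^{1,1}_0$ to $(\eta-\frac14)_+v$. The gradient of this function vanishes outside $\Delta_t\cap\{\eta>\frac14\}$. On this set, by \eqref{eq2.3}, it is bounded by $\gamma d^{-1}(m\eta+\eta^p\Phi(\nabla z)+\delta^{-p}f)$. Hence
\begin{equation}\label{eq4.7}
\mathcal N(t+d)\le\gamma\big(d^{-1}Y(t)\big)^{\frac n{n-1}} .
\end{equation}

Let $\kappa_1=\frac1{2(n-1)}$. Interpolating \eqref{eq4.7} with $\mathcal N\le8\tau$ gives $\mathcal N(t+d)\le\gamma\tau^{\frac1{2n}}(d^{-1}Y(t))^{1+\kappa_1}$. We insert this in \eqref{eq4.6}, and the result in \eqref{eq4.5}. For $d\ge\delta$ and $t+3d\le1$ we obtain, with some $\gamma_3\ge1$,
\begin{equation}\label{eq4.8}
Y(t+3d)\le\gamma_3X+\gamma_3d^{-2p-1}\big(\tau^{\frac1{2n}}Y(t)^{\kappa_1}+\delta^p\big)Y(t).
\end{equation}
Put $d_i=\frac1{10i^2}$, $t_0=0$ and $t_i=t_{i-1}+3d_i$, so that $t_i<\frac12$. Choose $\tau_0$ so small that
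\[
\gamma_3d_i^{-2p-1}\tau_0^{\frac1{2n}}(2^{1-i}Y_*)^{\kappa_1}\le\tfrac18\qquad\text{for all }i\ge1 .
\]
Let $I\ge0$ be the number of indices $i\ge1$ with $\gamma_3d_i^{-2p-1}\delta^p\le\frac18$. For these indices $d_i\ge\delta$.

If $Y(t_i)\le4\gamma_3X$ for some $i$, then $Y(\frac12)\le\gamma X$. Otherwise \eqref{eq4.8} gives $Y(t_i)\le2^{-i}Y_*$ for $i\le I$, by induction. Since $I+1\ge\gamma^{-1}\delta^{-p/(4p+2)}$, we have $2^{-I}\le\gamma\delta^{n(p+1)}\le\gamma X$. So in both cases
\[
Y(\tfrac12)\le\gamma X .
\]

Now let $\psi=\max\{0,\,z-\frac14,\,2-4\eta\}$. Where $\eta\le\frac14$ it coincides with $2-4\eta$. Therefore
\[
\int_{K_2}\Phi(\nabla\psi)\le4^p\mathcal E(1)+4^p\delta^{-p}\int f\le\gamma X .
\]
Since $\eta\ge\frac12$ on $G$, inequality \eqref{eq4.7} gives
\[
|K_2\cap G\cap\{\psi>0\}|\le\mathcal N(1)\le\min\big\{8\tau,\gamma X^{\frac n{n-1}}\big\}\le\gamma\tau^{1/n^2}X^b.\qedhere
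\]
\end{proof}

\subsection{Construction of the set $F$}

Let $\tau\le\tau_0$, let $H$ be the corresponding number of Theorem \ref{th1.4}, and put $\vartheta=1-\frac1{4H}$. Let $\ell\ge4$ be a power of $2$. Cubes of generation $j$ have edge $\ell^{-j}$ and are rescaled at height $\vartheta^j$.

We define functions $U_Q\in V(5Q)$ recursively, starting from $U_{K_1}=H$. Suppose that $U_Q$ is defined for a cube $Q$ of generation $j$, and let
\[
Z_Q=\ell^{j(n-p)}\vartheta^{-jp}\int_{5Q}\Phi(\nabla U_Q)
\]
be its rescaled energy. We call $Q$ \emph{active} if it meets $E$ and $Z_Q\le1$. For an active cube let $z_Q,\psi_Q$ be given by Lemma \ref{lem4.2}, and for each child $Q'$ of $Q$ set
\begin{equation}\label{eq4.9}
U_{Q'}=U_Q-\tfrac14\vartheta^j+\vartheta^j\psi_Q\qquad\text{on }5Q'\subset2Q .
\end{equation}
By induction, $U_Q\ge H\vartheta^j$ in generation $j$.

By \eqref{eq4.3}, $\sum_{Q'}Z_{Q'}\le\gamma\ell^{n-p}(Z_Q+\sigma_Q^{1/b})$. Since $n(b-1)=1$, it follows that
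\[
\sum_{Q'}|Q'|Z_{Q'}^b\le|Q|\,\ell^{-n}\Big(\sum_{Q'}Z_{Q'}\Big)^b\le\gamma\ell^{1-pb}|Q|\,(Z_Q^b+\sigma_Q).
\]
We sum this over the first $j$ generations, use $Z_{K_1}=0$ and \eqref{eq4.2}, absorb the terms with $Z_Q$, and let $j\to\infty$. As $pb>1$, we can fix $\ell$ so large that
\begin{equation}\label{eq4.10}
\sum_Q|Q|Z_Q^b\le\eps ,
\end{equation}
the sum being taken over all cubes for which $U_Q$ is defined. In particular, the cubes with $Z_Q>1$ have total measure at most $\eps$. By \eqref{eq4.3}, \eqref{eq4.2} and \eqref{eq4.10}, we can fix $\tau$ so small that
\[
\sum_{Q\text{ active}}|Q\cap G\cap\{\psi_Q>0\}|\le\gamma\tau^{1/n^2}\le\eps .
\]
From now on $\gamma$ may depend on $\tau$, $H$ and $\ell$.

Let $F_1$ consist of those $x\in E\cap G$ for which, in every generation, the cube $Q\ni x$ is active and $\psi_Q(x)=0$. Then $|K_1\setminus F_1|\le4\eps$, and for $Q$ of generation $j$
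\begin{equation}\label{eq4.11}
U_Q=H\vartheta^j\quad\text{and}\quad z_Q\le\tfrac14\qquad\text{a.e. on }F_1\cap Q .
\end{equation}
Finally, let $F$ be obtained from $F_1$ by removing all cubes with $|F_1\cap Q|<\eps|Q|$. Summing over the maximal such cubes shows that $|F_1\setminus F|\le\eps$.

\subsection{Proof of Theorem \ref{th1.2}}

\emph{The H\"older estimate.} Let $x_0\in F$, and let $Q_j$ be the cube of generation $j$ that contains $x_0$. Let $j_0$ be the least integer with $5\sqrt n\,\ell^{-j_0}\le\rho$, so that $5Q_{j_0}\subset B_\rho(x_0)$. By $(A_{\rm h})$ we may assume that $\osc_{B_\rho(x_0)}u=H\vartheta^{j_0}$. Then $|u-c|\le U_{Q_{j_0}}$ for a constant $c$. By Lemma \ref{lem3.1}, \eqref{eq4.9} and induction, there are constants $c^{(j)}$ with
\[
|u-c^{(j)}|\le U_{Q_j}\quad\text{a.e. in }5Q_j,\qquad j\ge j_0 .
\]
By \eqref{eq4.11}, the function $U_{Q_j}-H\vartheta^j$ vanishes on a set of measure at least $\eps|Q_j|$. Since $Z_{Q_j}\le1$, Poincar\'e's inequality and \eqref{eq2.3} give
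\[
\fint_{5Q_j}|u-c^{(j)}|\le\fint_{5Q_j}U_{Q_j}\le\gamma\vartheta^j .
\]
The cube $5Q_j$ contains $B_{\ell^{-j}}(x_0)$. Summing a geometric series, we find that $x_0$ is a Lebesgue point and that \eqref{eq1.5} holds with $\ell^{-\alpha}=\vartheta$. To bound the oscillation over $F\cap B_r(x_0)$ we may assume $r\le\rho/4$. We then apply \eqref{eq1.5} also to the balls $B_{2r}(x)\subset B_{\rho/2}(x)$, where $x\in F\cap B_r(x_0)$.

\emph{The weak Harnack inequality.} Adding a constant and letting it tend to zero, we may assume that $u$ is bounded away from zero. Let $v=\log u$ and $\bar v=\fint_{B_\rho(x_0)}v$. Testing with $\zeta^pu^{1-p}$ gives $\int\zeta^p\Phi(\nabla v)\le\gamma\int\Phi(\nabla\zeta)$. By $(\Phi_m)$, H\"older's inequality and \eqref{eq3.1},
\begin{equation}\label{eq4.12}
r\fint_{B_r(x)}|\nabla v|\le\gamma,\qquad x\in F\cap B_\rho(x_0),\quad r\le2\rho .
\end{equation}
In particular, $\fint_{B_{2\rho}(x_0)}|v-\bar v|\le\gamma$.

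Let $Q$ be a cube of generation $j_0$ that meets $F\cap B_\rho(x_0)$. It is active, and $5Q\subset B_{2\rho}(x_0)$. By Chebyshev's inequality, $u\ge u_*:=e^{\bar v-\gamma}$ on half of $4Q$. Hence the sub-solution $H\vartheta^{j_0}(1-u/u_*)\le U_Q$ satisfies \eqref{eq1.9} after rescaling. Theorem \ref{th1.4} and \eqref{eq4.11} give $Hu/u_*\ge\frac12$ a.e. on $F\cap Q$. Thus
\begin{equation}\label{eq4.13}
e^{\bar v}\le\gamma\essinf_{F\cap B_\rho(x_0)}u .
\end{equation}

Next, let $v^*$ be the maximal function of $\rho|\nabla v|\mathbf 1_{B_{2\rho}(x_0)}$. By the weak type inequality and \eqref{eq4.12}, $\fint_{B_\rho(x_0)}(v^*)^{1/2}\le\gamma$. Poincar\'e's inequality on the balls $B_{2^{-k}\rho}(x)$ and \eqref{eq4.12} show that for a.e. $x\in F\cap B_\rho(x_0)$
\[
|v(x)-\bar v|\le\gamma+\gamma\sum_{k\ge0}\min\{1,2^{-k}v^*(x)\}\le\gamma_4\log(2+v^*(x)).
\]
With $\theta=1/(2\gamma_4)$ we get $\rho^{-n}\int_{F\cap B_\rho(x_0)}u^\theta\le\gamma e^{\theta\bar v}$. Together with \eqref{eq4.13} this proves \eqref{eq1.6}. \qed

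\subsection{Proof of Corollaries \ref{cor1.1} and \ref{cor1.2}}

Theorem \ref{th1.2} is invariant under translations, dilations, and multiplication of $\Phi$ and $A$ by a common constant.

For Corollary \ref{cor1.1}, consider the dyadic cubes $Q$ of $\mathbb R^n$ with $\overline{5Q}\subset\Omega$ such that, for some $c>0$,
\[
\fint_{5Q}\big(1+a/c+(a/c)^{-1/(p-1)}\big)\le4 .
\]
By Lebesgue's theorem, for almost every $x$ all sufficiently small dyadic cubes containing $x$ are of this kind. Apply Theorem \ref{th1.2} with $\eps=\frac12$ in each of these countably many cubes. Its constants then depend only on $n,p,c_0$. The union of the resulting sets $F$ has lower dyadic density at least $\frac12$ almost everywhere, so it has full measure. The corollary holds at every density point of each of these sets.

For Corollary \ref{cor1.2}, let $m=1+|S|^p+|S^{-1}|^{p'}$ and fix $\eps$. Take $C,\alpha$ from Theorem \ref{th1.2} with $\Lambda_0=5^n\mathbb Em(0)/\eps$. Let $\mathcal P_R(x)$ be the event that
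\[
\fint_{B_r(x)}\Big|u-\fint_{B_r(x)}u\Big|\le2C\Big(\frac r\rho\Big)^\alpha\osc_{B_\rho(x)}u
\]
for all $r,\rho\in2^{\mathbb Z}$ with $r\le\rho\le R/8$ and all bounded solutions in $B_\rho(x)$. Membership in $V$ and the equation can both be checked with countably many smooth functions. So $\mathcal P_R(x)$ is measurable on the completed probability space, by the measurable projection theorem.

With probability at least $1-\eps$ we have $\fint_{K_{5R}}m\le\mathbb Em(0)/\eps$. In that case $\mathcal P_R(x)$ holds on a portion at least $1-\eps$ of $K_R$. By stationarity and Fubini's theorem, $\mathbb P(\mathcal P_R(0))\ge(1-\eps)^2$. These events decrease as $R$ grows, so their intersection satisfies the same bound. On the intersection, \eqref{eq1.5} holds at the origin for all radii, with a larger constant. Since $\eps$ is arbitrary, the first assertion follows.

The Liouville property is obtained by letting $\rho\to\infty$. For the last assertion, \eqref{eq1.5} bounds $|u_\delta(0)-\fint_{B_r}u_\delta|$ by a multiple of $r^\alpha$, uniformly in $\delta$. Let $\delta\to0$ and then $r\to0$. \qed

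\section{Examples, Proof of Theorem \ref{th1.3}}\label{S5}

Write $x=(x_1,x')$. The weights $a$ and the functions $g\in V(K_5)$ below depend only on $x'$, and $|g|\le1$. We let $u$ minimize $\int a|\nabla u|^p$ among the functions of $V(K_5)$ with trace $g$ on the face $x_1=-\frac52$. Then $u$ is a solution, and $|u|\le1$ by truncation.

\subsection{A nowhere continuous solution}

Choose $0<\sigma_1<\frac{n-1}s$ and $0<\sigma_2<\frac{n-1}t$ with $\sigma_1+\sigma_2>p$. Then $\kappa:=n-1+\sigma_2-p>0$. Take points $y_k$ in the cross-section of $K_5$ such that both $(y_{2k})$ and $(y_{2k+1})$ are dense in it. Choose radii $r_k$ so that the ball $\{|x'-y_k|\le2r_k\}$ lies in the cross-section, $r_{k+1}\le r_k/8$, and
\[
\sum_{l>k}r_l^{n-1-\sigma_1}\le r_k^{n-1+\sigma_2}.
\]
Almost every point lies in finitely many of the cylinders $\mathcal C_k=K_5\cap\{|x'-y_k|<2r_k\}$. If it lies in none, put $a=1$. If $\mathcal C_k$ is the last one containing it, put $a=r_k^{-\sigma_1}$ when $|x'-y_k|<r_k$, and $a=r_k^{\sigma_2}$ otherwise. Then $a\in L^s$ and $1/a\in L^t$.

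Let $\zeta_k=\min\{1,(2-|x'-y_k|/r_k)_+\}$. By the choice of the radii, $\int a|\nabla\zeta_k|^p\le\gamma r_k^\kappa$. Hence the functions $\chi_k=\zeta_k\prod_{l>k}(1-\zeta_l)$ belong to $V$ and obey the same bound. Also $\sum\chi_k\le1$. Put $g=\sum(-1)^k\chi_k$, so that $(-1)^kg\ge2\chi_k-1$.

For even $k$ we compare $u$ with $\max\{u,2\chi_k-1\}$ and obtain
\[
\int_{\{u<2\chi_k-1\}}a|\nabla u|^p\le\gamma r_k^\kappa .
\]
The set $T_k=K_5\cap\{|x'-y_k|<r_k\}\setminus\bigcup_{l>k}\mathcal C_l$ has measure at least $r_k^{n-1}/\gamma$. On it $\chi_k=1$ and $a=r_k^{-\sigma_1}$. Since $\nabla u=0$ a.e. on $\{u=1\}$, we get
\[
\fint_{T_k}|\partial_1u|^p\le\gamma r_k^{\sigma_1+\sigma_2-p}\to0 .
\]
The set $T_k$ is a union of segments parallel to the $x_1$-axis, and $u=1$ at their initial points. So for large even $k$ we have $u\ge\frac12$ along a family of these segments of positive measure. Likewise $u\le-\frac12$ along such a family for large odd $k$. Every non-empty open set meets families of both kinds in positive measure, which proves (i).

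\subsection{Optimality of the exponents}

Fix $\delta>0$ such that $1/\delta$ is a large even integer. In both constructions below $\int(a^s+a^{-t})\le\gamma$ once $d$ is small enough, with $\gamma$ independent of $\delta$.

Let $t<\frac1{p-1}$, and take $p-1<\sigma<1/t$. Put $a=d^\sigma$ in layers of width $d$ around the planes $x_n\in\delta\mathbb Z$, and $a=1$ elsewhere. Let $g$ equal $g_0:=\operatorname{sign}\sin(\pi x_n/\delta)$ outside the layers and be affine across each layer. The energy of $g$ is at most $\gamma\delta^{-1}d^{\sigma+1-p}$, and so is that of $u$. Integrating in $x_1$ outside the layers, we see that $u\to g_0$ in measure as $d\to0$.

Let $s<1$, and take $1<\sigma<1/s$. Put $a=d^{-\sigma}$ in layers of width $d^2$ around the planes $x_n\in d\mathbb Z$, and $a=1$ elsewhere. Let $g=g(x_n)$ be constant in each layer, with $|g'|\le\gamma/\delta$ and $|g-g_0|\le\gamma d/\delta$, where now $g_0:=\sin(\pi x_n/\delta)$. The energy of $u$ is at most $\gamma\delta^{-p}$. So the mean of $|\partial_1u|^p$ over the layers is at most $\gamma\delta^{-p}d^{\sigma-1}$, and the same holds for $|u-g|^p$. Poincar\'e's inequality in $x_n$, on intervals of length comparable to $d$, shows again that $u\to g_0$ in measure.

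In both cases $u(x+\delta e_n)-u(x)\to-2g_0(x)$ in measure on $K_1$, and $|K_1\cap\{|g_0|\le\frac14\}|<\frac15$. If $|K_1\setminus F|\le\frac14$, then both $x$ and $x+\delta e_n$ belong to $F$ for a set of $x$ of measure at least $\frac12-\delta$. For small $d$, therefore, $|u(x+\delta e_n)-u(x)|\ge\frac14$ on a part of this set of positive measure. Since $\delta$ is arbitrarily small, (ii) follows. \qed

\end{document}
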